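\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dom}{dom}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathcal B}

\title{Does $\Sigma$-coperfectness imply a perfect decomposition?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct in ZFC an indecomposable module of dimension $\aleph_1$ over a finite-dimensional algebra that is $\Sigma$-coperfect over its endomorphism ring, although that ring is not local. This answers negatively a question of Angeleri H\"ugel and Saor\'in, and refutes the topological form of Bass's Theorem~P conjectured by Positselski and \v S\v tov\'i\v cek.
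\end{abstract}

\section{Introduction}

Let $k$ be a finite or countable field, and let $\Lambda$ be the six-dimensional path algebra over $k$ of the quiver with two vertices and four parallel arrows. We prove in ZFC:

\begin{theorem}\label{main}
There is a $\Lambda$-module $M$ of dimension $\aleph_1$, with endomorphism ring $E$, such that
\begin{enumerate}
\item $M$ is $\Sigma$-coperfect over $E$;
\item $J(E)^2=0$, and $E/J(E)$ is a free $k$-algebra on $\aleph_1$ generators.
\end{enumerate}
In particular, $M$ is indecomposable, $E$ is not local, and $M$ has no perfect decomposition.
\end{theorem}

The theorem concerns the extension of Bass's theory of perfect rings to infinitely generated modules. A module is \emph{coperfect} if it has the descending chain condition on cyclic submodules, and \emph{$\Sigma$-coperfect} if the direct sum of countably many copies of it is coperfect. Bass \cite[Theorem P]{Bass} showed that a ring which is coperfect as a module over itself is semisimple modulo a T-nilpotent radical. Thus a chain condition produces a decomposition of the identity into local idempotents.

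Angeleri H\"ugel and Saor\'in \cite{AS} studied the corresponding notion for modules. A \emph{perfect decomposition} of $M$ is a decomposition $M=\bigoplus M_i$ into modules with local endomorphism rings such that, along any sequence of non-isomorphisms $M_{i_0}\to M_{i_1}\to\cdots$, each element of $M_{i_0}$ is eventually sent to $0$. A module with a perfect decomposition is $\Sigma$-coperfect over its endomorphism ring. They asked whether the converse holds \cite[Section 2, Question 1]{AS}.

Positselski and \v S\v tov\'i\v cek \cite{PS} showed that the question is equivalent to one implication in their conjectural version of Theorem~P for complete topological rings. They obtained a positive answer in three cases: when $M$ is countably generated; when $E$ is commutative, using \cite{Pos}; and when $E$ is topologically coherent, using \cite{Roos}. These are the closest earlier results, and we know of no earlier counterexample, even under additional axioms. By the first case, the dimension in Theorem~\ref{main} is the least possible.

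A second result shows how little the chain condition says about direct summands.

\begin{theorem}\label{regular}
Let $R\neq0$ be a countable von Neumann regular $k$-algebra. There is a $\Lambda$-module $M$ of dimension at most $2^{\aleph_0}$, $\Sigma$-coperfect over its endomorphism ring $E$, with $J(E)^2=0$ and $E/J(E)\cong R$.
\end{theorem}

So such a module can be nonzero with no indecomposable summand, or can satisfy $M\cong M^3\not\cong M^2$.

The method for Theorem~\ref{main} comes from the model theory of atomic classes. Baldwin, Laskowski and Shelah \cite[Theorem 2.3.2]{BLS} build a model of size $\aleph_1$ over which every \emph{limit type}, one whose countable restrictions are all realized, is \emph{constrained}, that is, definable over a finite set. They force such a model with finite conditions, witness the absence of other limit types by a colouring with countably many colours, and return to the ground model by Keisler's completeness theorem. This way of removing a forcing goes back to Shelah \cite{Sh}.

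We treat linear operators in the same way. We build a free algebra $R$ acting densely on a vector space $V$, such that an operator which agrees with some element of $R$ on a tail of each of certain sequences must itself be a polynomial in the generators. Unlike those in \cite{BLS}, our approximations to an unwanted limit do not form a tree. We therefore put the colouring into the conditions and derive the countable chain condition from an amalgamation lemma. The resulting pattern is that of a Luzin almost disjoint family.

In Section~\ref{two} we introduce asymptotic commutants and realize them as endomorphism rings modulo a square-zero ideal. This yields Theorem~\ref{regular}, which needs no forcing and already answers the question. It also yields Theorem~\ref{main}, granted one existence statement, Theorem~\ref{exists}. Section~\ref{three} proves that statement.

\section{Asymptotic commutants and $\Sigma$-coperfect modules}\label{two}
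\numberwithin{theorem}{subsection}

All vector spaces and algebras are over $k$, and endomorphisms act on the left. `Almost all' means all but finitely many, and $f=^*g$ means that the functions $f,g$ agree at almost all points. We write $X^{(I)}$ for the direct sum of $I$ copies of $X$.

\subsection{Commutants}

\begin{definition}
Let $V$ be a vector space and $\Pi$ a set of sequences $\pi=(\pi_n:n<\omega)$ from $\End_k(V)$. The \emph{asymptotic commutant} $A(V,\Pi)$ consists of those $\phi\in\End_k(V)$ such that, for every $\pi\in\Pi$ and $v\in V$,
\[
\phi\pi_nv=\pi_n\phi v\quad\text{for almost all }n.
\]
We write $A(V,\pi)$ when $\Pi=\{\pi\}$.
\end{definition}

Clearly $A(V,\Pi)$ is a subalgebra of $\End_k(V)$. Endomorphism rings of modules are ordinary commutants, and the following device lets us ignore the base ring. Arguments of this kind are standard; compare \cite{Corner}.

\begin{lemma}\label{change}
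Let $\aleph_0\le\kappa\le2^{\aleph_0}$. Suppose $\LL\subseteq\End_k(X)$ has size at most $\kappa$, and let $E$ be its commutant. There is a $\Lambda$-module $M$ with $\End_\Lambda(M)\cong E$ such that $M\cong X^{(\kappa)}$ as an $E$-module.
\end{lemma}

\begin{proof}
List $\LL\cup\{0\}$ as $(\lambda_i:i<\kappa)$, and choose distinct $x_i\in2^\omega$ for $i<\kappa$. Define operators $t_n,s,\ell$ on $Y=X^{(\kappa)}$ as follows. On the $i$th copy of $X$, the operator $t_n$ is the scalar $x_i(n)$ and $\ell$ is $\lambda_i$, while $s$ maps that copy identically onto the $0$th copy.

The copies are the joint eigenspaces of the $t_n$, so an operator commuting with all $t_n$ has the form $\bigoplus_i\phi_i$. It commutes with $s$ exactly when all the $\phi_i$ are equal, and then it commutes with $\ell$ exactly when $\phi_0\in E$. Thus $E$, acting diagonally on $Y$, is the commutant of a countable set $\{\mu_j:j<\omega\}$.

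On $Z=Y^{(\omega)}$ let $S$ and $S'$ be the forward and backward shifts, and let $D=\bigoplus_j\mu_j$. An operator commuting with $S'$ preserves $\ker S'$, which is the $0$th copy of $Y$. If it also commutes with $S$, it acts in the same way on every copy. Hence the commutant of $\{S,S',D\}$ is $E$. Let $M$ have $Z$ at both vertices and $1,S,S',D$ on the four arrows.
\end{proof}

\subsection{Realizing an asymptotic commutant}

The aim of this subsection is the following theorem.

\begin{theorem}\label{realize}
Let $V\ne0$, let $A=A(V,\Pi)$, and suppose that $\kappa=\aleph_1+\dim V+|\Pi|$ is at most $2^{\aleph_0}$. If $V$ is a semisimple $A$-module, then there is a $\Lambda$-module $M$ of dimension $\kappa$, $\Sigma$-coperfect over its endomorphism ring $E$, with $J(E)^2=0$ and $E/J(E)\cong A$. Moreover, $V$ embeds in $M$ as an $E$-module.
\end{theorem}

Fix injections $s_\xi:\xi\to\omega$, for $\xi<\omega_1$, such that $s_\xi\res\eta=^*s_\eta$ whenever $\eta<\xi$. These come from the usual construction of an Aronszajn tree \cite[II.5.9]{Kunen}. The use of such coherent families to obstruct lifting through an inverse limit of length $\omega_1$ is classical; see \cite{Mitchell,Tod}.

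For $w=(w_n)\in V^\omega$, define $w^\xi:\xi\times\omega\to V$ by
\[
w^\xi(\alpha,n)=\begin{cases}w_n&\text{if }n\ge s_\xi(\alpha),\\0&\text{otherwise.}\end{cases}
\]
We abbreviate $f\res(\eta\times\omega)$ to $f\res\eta$. Note that $w^\xi\res\eta=^*w^\eta$ for $\eta<\xi$. Also, for fixed $n$ we have $w^\xi(\alpha,n)=0$ for almost all $\alpha<\xi$. So $w^\xi$ has finite support if $w$ does.

\begin{lemma}\label{nontrivial}
If $d:\omega_1\times\omega\to V$ satisfies $d\res\xi=^*w^\xi$ for every $\xi<\omega_1$, then both $w$ and $d$ have finite support.
\end{lemma}

\begin{proof}
For each $\alpha$ there is $l_\alpha$ such that $d(\alpha,n)=w_n$ for all $n\ge l_\alpha$. Choose $l<\omega$ and $\xi<\omega_1$ such that $l_\alpha=l$ for infinitely many $\alpha<\xi$. If $n\ge l$, then $d(\alpha,n)=w_n$ for infinitely many $\alpha<\xi$, whereas $d(\alpha,n)=w^\xi(\alpha,n)=0$ for almost all $\alpha<\xi$. So $w_n=0$.

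It follows that every $d\res\xi$ has finite support. Since countable subsets of $\omega_1$ are bounded, $d$ has finite support too.
\end{proof}

For $\pi\in\Pi$ and $v\in V$, write $\pi v$ for the sequence $(\pi_nv)$. Put
\[
N_{\pi,\xi}=\{(v,f): v\in V,\ f:\xi\times\omega\to V,\ f=^*(\pi v)^\xi\},
\qquad
X=V\oplus\bigoplus_{\pi\in\Pi,\ \xi<\omega_1}N_{\pi,\xi}.
\]
Let $\LL$ consist of the projections of $X$ onto these summands, together with the following maps, each extended by $0$ on the other summands:
\begin{enumerate}
\item[(a)] the maps $N_{\pi,\xi}\to V$ given by $(v,f)\mapsto v$;
\item[(b)] for $(\alpha,n)\in\xi\times\omega$, the map $V\to N_{\pi,\xi}$ sending $v$ to $(0,f)$, where $f$ is $v$ at $(\alpha,n)$ and $0$ elsewhere;
\item[(c)] for $\eta<\xi$, the restriction $N_{\pi,\xi}\to N_{\pi,\eta}$ given by $(v,f)\mapsto(v,f\res\eta)$.
\end{enumerate}
Both $\dim X$ and $|\LL|$ are at most $\kappa$. Let $E$ be the commutant of $\LL$, and let $W=V^{(\omega_1\times\omega)}$.

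Given $\phi\in A$ and $h=(h_\pi)\in\Hom_k(V,W)^\Pi$, let $e_{\phi,h}$ act as $\phi$ on $V$ and by
\[
(v,f)\longmapsto\bigl(\phi v,\ \phi\circ f+h_\pi(v)\res\xi\bigr)
\]
on $N_{\pi,\xi}$. This does map $N_{\pi,\xi}$ into itself: the sequences $(\phi\pi_nv)$ and $(\pi_n\phi v)$ agree almost everywhere, so $\phi\circ f=^*(\pi\phi v)^\xi$. It is immediate that $e_{\phi,h}\in E$.

\begin{lemma}\label{endos}
Every element of $E$ has the form $e_{\phi,h}$.
\end{lemma}

\begin{proof}
An element $e\in E$ preserves each summand of $X$. Let $\phi=e\res V$ and fix $\pi\in\Pi$. By (a), on $N_{\pi,\xi}$ we can write $e(v,f)=(\phi v,f')$. By (b), $e(0,f)=(0,\phi\circ f)$ for every finitely supported $f$. Hence $f'-\phi\circ f$ depends only on $v$, and does so linearly; call it $d_\xi(v)$.

By (c), $d_\xi(v)\res\eta=d_\eta(v)$ for $\eta<\xi$. So these functions have a union $h_\pi(v):\omega_1\times\omega\to V$. Since $f=^*(\pi v)^\xi$ and $f'=^*(\pi\phi v)^\xi$, we have
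\[
h_\pi(v)\res\xi=^*w^\xi,\qquad\text{where }w_n=\pi_n\phi v-\phi\pi_nv.
\]
By Lemma~\ref{nontrivial}, $w$ has finite support and $h_\pi(v)\in W$. As $\pi$ and $v$ were arbitrary, $\phi\in A$ and $e=e_{\phi,h}$.
\end{proof}

Thus $e_{\phi,h}\mapsto\phi$ is a homomorphism of $E$ onto $A$. Its kernel is the ideal $H$ of all $e_{0,h}$. Let $X_0\subseteq X$ be the span of the elements $(0,f)$ of the spaces $N_{\pi,\xi}$. Then
\[
HX\subseteq X_0\quad\text{and}\quad HX_0=0,
\]
so $H^2=0$. As an $E$-module, $X/X_0$ is a direct sum of copies of $V$. From now on assume that $V$ is semisimple over $A$.

\begin{lemma}\label{length}
For every $m\in X^{(\omega)}$, the $E$-module $Em/Hm$ has finite length.
\end{lemma}

\begin{proof}
The element $m$ has finitely many nonzero components. Some lie in copies of $V$; call the others $(v_i,f_i)\in N_{\pi^i,\xi_i}$. Fix $\xi<\omega_1$ above all the $\xi_i$. Each function $f_i^0=f_i-(\pi^iv_i)^\xi\res\xi_i$ has finite support. Let $S\subseteq V$ be a finite set containing the components of the first kind, the $v_i$, and all values of the $f_i^0$. Put
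\[
K=\{e_{\phi,h}:\phi S=0\}.
\]
This is a left ideal, and $E/K$ is a cyclic submodule of the semisimple module $V^S$. So $E/K$ has finite length, and it suffices to show that $Km\subseteq Hm$.

Since $e_{\phi,h}=e_{\phi,0}+e_{0,h}$, we need only consider $e_{\phi,0}$ with $\phi S=0$. Let $v$ be in the span of $S$ and let $\pi\in\Pi$. Then $\phi\pi_nv=\pi_n\phi v=0$ for almost all $n$. Hence $\phi\circ(\pi v)^\xi$ has finite support, and we regard it as an element of $W$. It depends linearly on $v$, so there is $h'_\pi\in\Hom_k(V,W)$ with $h'_\pi(v)=\phi\circ(\pi v)^\xi$ on the span of $S$. Now
\[
e_{\phi,0}(v_i,f_i)=\bigl(0,\ \phi\circ(\pi^iv_i)^\xi\res\xi_i\bigr)=e_{0,h'}(v_i,f_i),
\]
and both operators kill the remaining components of $m$. So $e_{\phi,0}m=e_{0,h'}m\in Hm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{realize}]
Let $Em_0\supseteq Em_1\supseteq\cdots$ be cyclic submodules of $X^{(\omega)}$. Their images in the semisimple module $(X/X_0)^{(\omega)}$ have finite length, so these images are constant from some index $j$ on. For $i\ge j$ we then have $m_j\in Em_i+X_0^{(\omega)}$, whence $Hm_j\subseteq Em_i$. The modules $Em_i/Hm_j$ form a descending chain in $Em_j/Hm_j$, which has finite length by Lemma~\ref{length}. So $X^{(\omega)}$ is coperfect over $E$.

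Let $M$ be given by Lemma~\ref{change}. Each cyclic $E$-submodule of $M^{(\omega)}$ lies in a finite sum of copies of $X$, so $M$ is $\Sigma$-coperfect. Finally, $A$ has a faithful semisimple module, so $J(A)=0$ and $J(E)=H$.
\end{proof}

\subsection{Regular algebras}

We use that a regular ring has zero Jacobson radical, and that its finitely generated one-sided ideals are generated by idempotents.

\begin{proof}[Proof of Theorem~\ref{regular}]
Let $V=\bigoplus_LR/L$, where $L$ runs over the maximal left ideals of $R$. This is a faithful semisimple module of size at most $2^{\aleph_0}$, and we regard $R$ as a subalgebra of $\End_k(V)$. By Theorem~\ref{realize} it suffices to find $\Pi$, of size at most $2^{\aleph_0}$, with $A(V,\Pi)=R$.

For each $L$, write $L$ as an increasing union $\bigcup_nRe_{L,n}$ with the $e_{L,n}$ idempotent. Choose a linear section $\sigma_L:R/L\to R$ of the quotient map with $\sigma_L(1+L)=1$. For each sequence $w$ with $w_n\in(1-e_{L,n})V$, define
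\[
\pi_n^{L,w}(x)=\sigma_L(x_L)\,w_n,
\]
where $x_L$ is the component of $x$ in $R/L$. Let $\Pi$ be the set of all these sequences $\pi^{L,w}$. For $a\in R$, the element $a\sigma_L(x_L)-\sigma_L(ax_L)$ lies in $L$, and so kills almost all $w_n$. Hence $R\subseteq A(V,\Pi)$.

Conversely, let $\phi\in A(V,\Pi)$, and consider the right ideal $K=\{a\in R:\phi a\in R\}$. Fix $L$, put $v=1+L$, and let $r=\sigma_L((\phi v)_L)$. Asymptotic commutation at $v$ says that, for every sequence $w$ as above, $\phi w_n=rw_n$ for almost all $n$. Since the terms $w_n$ can be chosen independently, $\phi-r$ vanishes on $(1-e_{L,n})V$ for some $n$. Thus
\begin{equation}\tag{$*$}
\text{every maximal left ideal contains an element $e$ with $1-e\in K$.}
\end{equation}

Suppose $1\notin K$. Write $K$ as an increasing union $\bigcup_nf_nR$ with the $f_n$ idempotent, so that $f_{n+1}f_n=f_n$. Recursively replacing $f_{n+1}$ by $f_{n+1}+f_n-f_nf_{n+1}$, we may assume also that $f_nf_{n+1}=f_n$. Then the left ideals $Rf_n$ are increasing and proper, so they lie in a single maximal left ideal $L$. Take $e\in L$ as in $(*)$. For some $n$ we have $1-e=f_n(1-e)=f_n-f_ne\in L$, which is absurd. So $1\in K$, that is, $\phi\in R$.
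\end{proof}

\begin{corollary}
There is a nonzero module, $\Sigma$-coperfect over its endomorphism ring, with no indecomposable direct summand. There is also one with $M\cong M^3\not\cong M^2$.
\end{corollary}

\begin{proof}
Idempotents, and isomorphisms between finitely generated projective modules, lift modulo a nilpotent ideal. For the first statement, take $R$ to be the algebra of locally constant $k$-valued functions on the Cantor set.

For the second, Ara, Goodearl and Pardo \cite{AGP} show that every countable abelian group is $K_0$ of a purely infinite simple regular ring. They also show that over such a ring the nonzero finitely generated projective modules are classified by their classes in $K_0$. Taking the group $\mathbb Z/2$ gives a finitely generated projective module $P$ with $P\cong P^3\not\cong P^2$. The ring $\End(P)$ is a regular algebra over a prime field $k$. Let $R$ be a countable regular subalgebra containing the entries of an isomorphism $P\to P^3$ and of its inverse. Then $R\cong R^3\not\cong R^2$, and Theorem~\ref{regular} applies.
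\end{proof}

\subsection{Limit operators and the main theorem}

An algebra $R$ acts \emph{densely} on $V$ if every linear map from a finite-dimensional subspace of $V$ into $V$ is induced by an element of $R$. Suppose that $R\subseteq A(V,\pi)$ acts densely. Then $\phi\in A(V,\pi)$ if and only if, for each $v$, some $r\in R$ agrees with $\phi$ at $v$ and at almost all $\pi_nv$. These \emph{limit operators} play the role of the limit types of \cite{BLS}. The next theorem says that one can arrange for all of them to be polynomials in the generators. Its proof occupies Section~\ref{three}.

\begin{theorem}\label{exists}
There are a vector space $V$ of dimension $\aleph_1$ and a sequence $\pi$ from $\End_k(V)$ such that $A(V,\pi)$ is a free algebra on $\aleph_1$ generators and acts densely on $V$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $V$ and $\pi$ from Theorem~\ref{exists}. By density, $V$ is a simple $A(V,\pi)$-module, so Theorem~\ref{realize} gives a module $M$ satisfying (1) and (2). The free algebra is a domain and $J(E)$ is nilpotent, so the only idempotents of $E$ are $0$ and $1$. The free algebra is not a division ring, so $E$ is not local. Thus $M$ is not a direct sum of modules with local endomorphism rings.
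\end{proof}

Part of the definition of a topologically left perfect ring in \cite{PS} is that the quotient by the topological Jacobson radical is a product of endomorphism rings of vector spaces over division rings. This is the part that fails.

\begin{corollary}
There is a complete, separated topological ring with a right linear topology which is not topologically left perfect, although all its discrete right modules are coperfect.
\end{corollary}

\begin{proof}
We take the opposite of the ring $E$ just constructed, and argue with $E$ on the left. In the finite topology, $E$ is complete and separated, and the annihilators of finite subsets of $M$ form a base at $0$. A cyclic discrete module is therefore a quotient of a submodule of some $M^n$. Descending chains of cyclic submodules lift along surjections, so every discrete module is coperfect.

The topological Jacobson radical is the intersection of the open maximal left ideals. It equals $J(E)$, because $V\subseteq M$ is a simple discrete module with annihilator $J(E)$. The quotient is a free algebra, which is not a product of the required form.
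\end{proof}

\section{Supplying the missing operators}\label{three}

It remains to prove Theorem~\ref{exists}. We first describe a certificate for the equality $A(V,\pi)=R$ that can be expressed in $L_{\omega_1,\omega}(Q)$, where $Q$ means `there exist uncountably many'. Next we construct a module $V$ over a free algebra and prove an amalgamation lemma for it. We then add the sequence $\pi$ and the certificate by a c.c.c.\ forcing. Keisler's theorem finishes the proof.

\subsection{A certificate in $L_{\omega_1,\omega}(Q)$}

\begin{definition}\label{system}
A \emph{system} consists of
\begin{itemize}
\item the free algebra $R$ on a set $\Gamma$, acting faithfully and densely on a vector space $V$;
\item a subspace $C\subseteq V$, an uncountable set $I\subseteq V$, and a function $\rho:I\times V\to R$.
\end{itemize}
A \emph{node} is a tuple $t=(u,y,z,w,l)\in I\times V\times C\times V\times\omega$ with $w\ne\rho(u,y)z$. We call $u$ its \emph{base}.

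A linear map $\sigma$ \emph{separates} $t$ from a node $t'=(u',y',z',w',l')$ if, for some $\epsilon\in\{0,1\}$,
\[
\sigma u=\sigma(u'+\epsilon z')\quad\text{and}\quad\sigma y\ne\sigma(y'+\epsilon w').
\]
Given maps $\pi_n$, we say that $t$ and $t'$ \emph{clash at $n$} if $n\ge l,l'$ and $\pi_n$ separates one of them from the other.
\end{definition}

The function $\rho$ predicts an operator from its value at $u$. A node is a finite approximation to an operator that sends $u$ to $y$ and violates the prediction at $z$.

\begin{definition}\label{certificate}
A \emph{certificate} for a system consists of linear maps $\pi_n:V\to C$, for $n<\omega$, and a colouring $c$ of all nodes by natural numbers, such that
\begin{enumerate}
\item every $g\in\Gamma$ belongs to $A(V,\pi)$;
\item if $v\ne0$, then $\pi_nv\ne0$ for infinitely many $n$;
\item any two nodes with the same colour and different bases clash at some $n$.
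\end{enumerate}
\end{definition}

\begin{proposition}\label{sound}
If $(\pi,c)$ is a certificate for a system, then $A(V,\pi)=R$.
\end{proposition}

\begin{proof}
By (1), $R\subseteq A(V,\pi)$. Suppose that $\phi\in A(V,\pi)\setminus R$. For $u\in I$, the operator $\psi=\phi-\rho(u,\phi u)$ is a nonzero element of $A(V,\pi)$. It cannot vanish on $C$. Otherwise, for every $v$ we would have $\pi_n\psi v=\psi\pi_nv=0$ for almost all $n$, and $\psi=0$ by (2).

So choose $z_u\in C$ with $\psi z_u\ne0$. Choose $l_u$ such that $\phi\pi_n$ and $\pi_n\phi$ agree at $u$ and $z_u$ for all $n\ge l_u$. Then
\[
t_u=(u,\phi u,z_u,\phi z_u,l_u)
\]
is a node. As $I$ is uncountable, two of these nodes have the same colour, and so they clash. Thus there are distinct $u,u'\in I$, an integer $n\ge l_u,l_{u'}$ and $\epsilon\in\{0,1\}$ with
\[
\pi_nu=\pi_n(u'+\epsilon z_{u'})\quad\text{and}\quad\pi_n\phi u\ne\pi_n(\phi u'+\epsilon\phi z_{u'}).
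\]
Applying $\phi$ to the equation contradicts the inequality.
\end{proof}

\begin{lemma}\label{sentence}
There is a sentence $\Psi$ of $L_{\omega_1,\omega}(Q)$, in a countable vocabulary, whose models are the systems equipped with a certificate.
\end{lemma}

\begin{proof}
Use predicates for $R,\Gamma,V,C,I$, and symbols for the algebraic operations, for multiplication by each scalar, for $\rho$ and for each $\pi_n$. Add predicates $P_{l,j}(u,y,z,w)$ saying that $(u,y,z,w,l)$ is a node of colour $j$.

Since $k$ is countable, there are only countably many noncommutative polynomials in variables $x_0,x_1,\dots$. So $L_{\omega_1,\omega}$ can say that every element of $R$ is a polynomial in elements of $\Gamma$, and that no nonzero polynomial vanishes at distinct elements of $\Gamma$. It can also express linear independence, and hence density. Each clause of Definition~\ref{certificate} needs only countable conjunctions and disjunctions. The quantifier $Q$ is used just once, to say that $I$ is uncountable.
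\end{proof}

\subsection{Free vectors and amalgamation}\label{ground}

We now fix one system. Let $\Gamma=\{g_\beta:\beta<\omega_1\}$, let $R$ be free on $\Gamma$, and let $R_\delta$ be the subalgebra generated by $\{g_\beta:\beta<\delta\}$.

The subspace $C$ is built from the standard independent family of functions \cite{EK}. Choose distinct $x_\beta\in2^\omega$ for $\beta<\omega_1$. Let $\Delta$ be the countable set of triples $(d,l,h)$ with $d,l<\omega$ and $h:2^l\to M_d(k)$. For $i=(d,l,h)\in\Delta$, put $C_i=k^d$ and $T_{\beta,i}=h(x_\beta\res l)$. Let $C=\bigoplus_{i\in\Delta}C_i$.

Take new symbols $u_\delta$, for $\delta<\omega_1$, and let $R_\delta u_\delta$ be the free left $R_\delta$-module on $u_\delta$. Define vector spaces
\[
V=C\oplus\bigoplus_{\delta<\omega_1}R_\delta u_\delta,
\qquad
V_\gamma=C\oplus\bigoplus_{\delta\le\gamma}R_\delta u_\delta .
\]
Each $V_\gamma$ is countable. List the linear maps from finite-dimensional subspaces of $V$ into $V$ as $(\tau_\beta:\beta<\omega_1)$, with each appearing uncountably often.

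For $\delta>\beta$, let $g_\beta$ act on $R_\delta u_\delta$ by left multiplication. On $V_\beta$, let it act by a linear map $V_\beta\to V_\beta$ such that
\begin{itemize}
\item $g_\beta$ extends $\tau_\beta$, if the domain and range of $\tau_\beta$ lie in $V_\beta$;
\item $g_\beta$ acts on $C_i$ as $T_{\beta,i}$, for almost all $i\in\Delta$.
\end{itemize}
These demands are compatible, because the domain of $\tau_\beta$ has nonzero components in only finitely many $C_i$.

The action is dense by the choice of the list. It is faithful because $r\mapsto ru_\delta$ is injective on $R_\delta$. Also, $V_\gamma$ is an $R_\gamma$-submodule of $V$. Put $I=\{u_\delta:\delta<\omega_1\}$, and let $\rho(u_\delta,y)$ be the $r\in R_\delta$ for which $ru_\delta$ is the component of $y$ in $R_\delta u_\delta$. This completes the system.

\begin{lemma}\label{copy}
Let $F\subseteq\Gamma$ be finite, let $N$ be a vector space with operators $T_g$ for $g\in F$, and let $P\subseteq N$ be a finite-dimensional subspace. There is an injective linear map $j:P\to C$ such that $j(T_gx)=g\,j(x)$ whenever $g\in F$ and $x,T_gx\in P$.
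\end{lemma}

\begin{proof}
Composing each $T_g$ with a projection of $N$ onto $P$, we may assume that $N=P=k^d$. For all large $l$, the restrictions $x_\beta\res l$ with $g_\beta\in F$ are distinct. So there are infinitely many $i=(d,l,h)$ with $T_{\beta,i}=T_{g_\beta}$ for every $g_\beta\in F$. For almost all of these $i$, each $g_\beta\in F$ acts on $C_i$ as $T_{\beta,i}$. Identify $P$ with such a $C_i$.
\end{proof}

Let $U\subseteq V$ be a finite-dimensional subspace and $F\subseteq\Gamma$ a finite set. A linear map $\sigma$ into $C$, defined on $U$, \emph{respects} $(U,F)$ if $\sigma(gv)=g\sigma(v)$ whenever $g\in F$ and $v,gv\in U$. A node \emph{lies in} $U$ if its four vectors do.

The following lemma is the heart of the construction. The base of one node can be amalgamated with the other node in two ways, and at least one of them separates the nodes.

\begin{lemma}\label{amalgam}
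Let $\gamma<\omega_1$, and let $(U,F)$ and $(U',F')$ be as above, with
\[
U\cap U'\subseteq V_\gamma\quad\text{and}\quad F\cap F'\subseteq R_\gamma.
\]
Let $t$ and $t'$ be nodes lying in $U$ and $U'$ respectively, with bases $u_\delta$ and $u_{\delta'}$, where $\delta,\delta'>\gamma$. Then some linear map $\sigma:U+U'\to C$ respects both $(U,F)$ and $(U',F')$ and separates $t$ from $t'$.
\end{lemma}

\begin{proof}
Write $t=(u,y,z,w,l)$ and $t'=(u',y',z',w',l')$. Let $Z=R_\gamma u\oplus V_\gamma$, an $R_\gamma$-submodule of $V$. For $\epsilon\in\{0,1\}$, define $\theta_\epsilon:Z\to V$ by
\[
\theta_\epsilon(ru+v)=r(u'+\epsilon z')+v\qquad(r\in R_\gamma,\ v\in V_\gamma).
\]
Both $u$ and $u'$ generate free $R_\gamma$-modules that meet $V_\gamma$ trivially, and $z'\in C\subseteq V_\gamma$. So $\theta_\epsilon$ is a well-defined injective $R_\gamma$-homomorphism. It is the identity on $V_\gamma$.

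We claim that, for some $\epsilon$,
\begin{equation}\tag{$\dagger$}
\text{either }y\notin Z\text{ or }\theta_\epsilon y\ne y'+\epsilon w'.
\end{equation}
If not, write $y=ru+v$. Then $y'=ru'+v$ and $y'+w'=ru'+rz'+v$. The first equation gives $\rho(u',y')=r$, and the two together give $w'=rz'$. This is impossible, since $t'$ is a node.

Fix $\epsilon$ satisfying $(\dagger)$, and form the $R_\gamma$-module
\[
N=(V\oplus V)/\{(x,-\theta_\epsilon x):x\in Z\}.
\]
The two coordinate maps $\iota,\iota':V\to N$ are injective $R_\gamma$-homomorphisms. Moreover, $\iota a=\iota'b$ holds exactly when $a\in Z$ and $b=\theta_\epsilon a$. Hence
\[
\iota u=\iota'(u'+\epsilon z')\quad\text{and}\quad\iota y\ne\iota'(y'+\epsilon w').
\]

For $g\in F\cap F'$, let $T_g$ be the action of $g$ on $N$. For $g\in F\setminus F'$, choose any operator $T_g$ on $N$ with $T_g\iota=\iota g$. For $g\in F'\setminus F$, choose one with $T_g\iota'=\iota'g$. These choices are possible because $\iota$ and $\iota'$ are injective.

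Apply Lemma~\ref{copy} to $F\cup F'$ and $P=\iota U+\iota'U'$ to obtain $j$. As $\iota$ and $\iota'$ agree on $V_\gamma\supseteq U\cap U'$, there is a linear map $\sigma$ on $U+U'$ equal to $j\iota$ on $U$ and to $j\iota'$ on $U'$. It respects both pairs by the choice of the $T_g$. It separates $t$ from $t'$ because $j$ is injective.
\end{proof}

\subsection{Forcing a certificate}

We keep the system of Subsection~\ref{ground}, and fix a basis $\BB$ of $V$.

\begin{definition}
A condition of $\PP$ is a tuple
\[
p=\bigl(m_p,\ B_p,\ F_p,\ (\pi^p_n:n<m_p),\ c_p\bigr)
\]
such that:
\begin{enumerate}
\item $m_p<\omega$, and $B_p\subseteq\BB$ and $F_p\subseteq\Gamma$ are finite; we write $U_p$ for the span of $B_p$;
\item each $\pi_n^p:U_p\to C$ is linear;
\item $c_p$ maps a finite set of nodes lying in $U_p$ into $\omega$;
\item any two nodes of $\dom c_p$ with the same colour and different bases clash at some $n<m_p$.
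\end{enumerate}
A condition $q$ \emph{extends} $p$ if $m_q\ge m_p$, $B_q\supseteq B_p$, $F_q\supseteq F_p$, $c_q\supseteq c_p$, and
\begin{itemize}
\item for $n<m_p$, the map $\pi_n^q$ extends $\pi_n^p$;
\item for $m_p\le n<m_q$, the map $\pi_n^q$ respects $(U_p,F_p)$.
\end{itemize}
\end{definition}

Extension is transitive, since a map respecting $(U_q,F_q)$ also respects $(U_p,F_p)$.

\begin{lemma}\label{dense}
Every condition $p$ has extensions $q$ of each of the following kinds:
\begin{enumerate}
\item $U_q$ and $F_q$ contain given finite subsets of $V$ and $\Gamma$;
\item $\dom c_q$ contains a given node;
\item $m_q=m_p+1$, and $\pi^q_{m_p}$ is injective on $U_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), enlarge $B_p$ and $F_p$, and extend the maps $\pi_n^p$ by $0$ on the new basis vectors. For (2), use (1) and then, if the node is uncoloured, give it an unused colour. For (3), apply Lemma~\ref{copy} with $N=V$, $P=U_p$ and $T_g=g$ for $g\in F_p$.
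\end{proof}

\begin{proposition}\label{ccc}
$\PP$ has the countable chain condition.
\end{proposition}

\begin{proof}
Consider an uncountable set of conditions. Passing to an uncountable subset, we may assume that $m_p=m$ is constant and that the sets $B_p$, $F_p$ and $\dom c_p$ form $\Delta$-systems, with roots $B^*$, $F^*$ and $D^*$. Since $C$ is countable, we may also assume that the restrictions $\pi_n^p\res B^*$, for $n<m$, and $c_p\res D^*$ do not depend on $p$. Fix $\gamma<\omega_1$ with $B^*\subseteq V_\gamma$ and $F^*\subseteq R_\gamma$.

The \emph{trace} of a node $t=(u_\delta,y,z,w,l)\in\dom c_p$ records:
\begin{itemize}
\item the integers $c_p(t)$ and $l$;
\item the images of $u_\delta,y,z,w$ under each $\pi_n^p$, for $n<m$;
\item the ordinal $\delta$, if $\delta\le\gamma$.
\end{itemize}
Whether two nodes clash at some $n<m$ is determined by their traces. There are only countably many possible traces. So we can choose distinct $p,p'$ in our set whose nodes have the same finite set of traces.

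We construct a common extension $q$. Put
\[
B_q=B_p\cup B_{p'},\qquad F_q=F_p\cup F_{p'},\qquad c_q=c_p\cup c_{p'}.
\]
For $n<m$, let $\pi^q_n$ be the common linear extension of $\pi_n^p$ and $\pi_n^{p'}$. We must arrange a clash for each pair $t\in\dom c_p$, $t'\in\dom c_{p'}$ with the same colour and different bases $u_\delta,u_{\delta'}$.

Suppose first that $\delta\le\gamma$. Some $\tilde t\in\dom c_{p'}$ has the same trace as $t$, and hence the same colour and base. Since $p'$ is a condition, $\tilde t$ and $t'$ clash at some $n<m$. Therefore so do $t$ and $t'$. The case $\delta'\le\gamma$ is symmetric.

For each remaining pair we have $\delta,\delta'>\gamma$. Also $U_p\cap U_{p'}$ is the span of $B^*$, and $F_p\cap F_{p'}=F^*$. So Lemma~\ref{amalgam} gives a map $\sigma:U_q\to C$ that respects $(U_p,F_p)$ and $(U_{p'},F_{p'})$ and separates $t$ from $t'$. Assign to the pair an integer $n\ge m$ which is at least the last coordinates of $t$ and $t'$, using different integers for different pairs, and set $\pi_n^q=\sigma$.

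Finally, take $m_q\ge m$ above all the assigned integers, and put $\pi_n^q=0$ for the unassigned $n$ with $m\le n<m_q$. Then $q$ is a condition extending both $p$ and $p'$.
\end{proof}

\begin{proposition}\label{forced}
$\PP$ forces that $\Psi$ has a model.
\end{proposition}

\begin{proof}
Let $G$ be generic. By Proposition~\ref{ccc}, $I$ remains uncountable in the extension. The other requirements of Definition~\ref{system} are absolute, so we still have a system. Put $\pi_n=\bigcup_{p\in G}\pi_n^p$ and $c=\bigcup_{p\in G}c_p$. By Lemma~\ref{dense}, each $\pi_n$ is a linear map from $V$ to $C$, and $c$ colours every node.

Given $g\in\Gamma$ and $v\in V$, choose $p\in G$ with $g\in F_p$ and $v,gv\in U_p$. Then $\pi_ngv=g\pi_nv$ for all $n\ge m_p$. This is clause (1) of Definition~\ref{certificate}. Clause (2) follows from parts (1) and (3) of Lemma~\ref{dense}. Clause (3) holds because any two nodes are coloured by a single condition in $G$.
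\end{proof}

\subsection{Proof of Theorem~\ref{exists}}

We use the following form of Keisler's completeness theorem.

\begin{fact}[{\cite[Section 4]{Keisler}}]\label{keisler}
A sentence of $L_{\omega_1,\omega}(Q)$ in a countable vocabulary has a model if and only if it is consistent in Keisler's proof system. In that case it has a model of size at most $\aleph_1$.
\end{fact}

A refutation of $\Psi$ in the ground model would remain a refutation in a generic extension. So, by Proposition~\ref{forced}, $\Psi$ is consistent. By Fact~\ref{keisler}, it has a model of size at most $\aleph_1$ in the ground model.

By Lemma~\ref{sentence}, this model is a system with a certificate. By Proposition~\ref{sound}, its free algebra $R$ equals $A(V,\pi)$, and $R$ acts densely on $V$. Since $I\subseteq V$ is uncountable, $\dim V=\aleph_1$. Since $V=Rv$ for any nonzero $v$, the set $\Gamma$ of free generators also has size $\aleph_1$. This proves Theorem~\ref{exists}, and with it Theorem~\ref{main}.\qed

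\end{document}
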